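\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\ED}{\operatorname{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\vfi}{\varphi}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{propo}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
\newenvironment{pr}{\noindent{\bf Proof. }}{\hfill$\square$\medskip}

\title[Rectangular random matrices: a short proof]{Rectangular random matrices and freeness with amalgamation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
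\subjclass[2020]{Primary 46L54; secondary 60B20}
\keywords{Free probability, rectangular random matrices, freeness with amalgamation, integration by parts, free entropy}

\begin{document}

\begin{abstract}
Benaych-Georges showed that independent, unitarily invariant rectangular random matrices become free with amalgamation over the algebra $\D$ spanned by the block projections. We derive this theorem from one inequality: the conditional expectation on $\D$ of a reduced word in Haar block unitaries and constant matrices is of order $1/n$, with subgaussian tails. The inequality follows from an integration by parts at the first letter of the word. The argument needs no Weingarten calculus, polar decomposition, concentration inequality or scalar asymptotic freeness theorem, and the constant matrices may be unbounded in operator norm. As an application, we show that additivity of the rectangular free entropy forces freeness over $\D$.
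\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Matrices of different shapes can all be placed in one algebra. Split $\C^n$ into blocks of dimensions $q_1,\ldots,q_d$, with projections $p_1,\ldots,p_d$. A $q_k\times q_l$ matrix is then an $n\times n$ matrix $M$ such that $M=p_kMp_l$. For instance, when $d=2$, a $q_1\times q_2$ matrix $R$ is identified with
$$\begin{bmatrix}0&R\\0&0\end{bmatrix}.$$
Benaych-Georges \cite{BG1,BG2} found the rule which governs large independent matrices of this kind under unitary invariance: they are asymptotically free with amalgamation over the span $\D$ of the $p_k$'s. In \cite{BG2}, the theorem is proved in the presence of arbitrary constant matrices, for Gaussian matrices (Theorem 4.1, Corollaries 4.2 and 4.3) and for uniform unitary matrices (Proposition 4.4, Corollary 4.6 and Proposition 4.7). The case $d=1$ is due to Voiculescu \cite{V91,V98}, and a related result for Gaussian band matrices to Shlyakhtenko \cite{Sh}.

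The proof in \cite{BG2} starts from Voiculescu's theorem on Gaussian matrices and passes to $\D$ through an operator-valued central limit theorem. It reaches unitary matrices by polar decomposition, which requires polynomial approximation and a bound on small singular values, and ends with concentration of measure. Brown, Dykema and Jung \cite[Section 3]{BDJ} treat any finite dimensional $\D$ along a similar route, with an algebraic lemma in place of the central limit theorem. Speicher and Vargas \cite{SV} treat randomly rotated rectangular matrices by Weingarten calculus.

The closest arguments to ours are those given for $d=1$ by means of the Schwinger--Dyson equation; see \cite[Sections 2 and 3]{CGM} and \cite[Section 5.4]{AGZ}. They have three stages. One shows, by a concentration inequality or by a nonlinear change of variables, that the traces satisfy a quadratic equation in the limit. One proves that this equation has at most one solution. One then checks that the free product solves it (see also \cite[Proposition 5.17]{V99}).

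In this paper, the three stages are replaced by a single estimate at fixed $n$, valid for every $d$. We integrate by parts at the first letter of a \emph{reduced} word. One of the resulting terms is the trace $f$ of the word. Each of the others contains the conditional expectation of a shorter reduced word, and the rest of that term only has to be bounded. So there is no product of traces to factorize and no limit equation to solve. Taking $f^{\nu-1}\bar f^{\nu}$ as test function turns the identity into an induction for the $L^{2\nu}$ norm of $f$. The tools are the invariance of Haar measure, the Leibniz rule and H\"older's inequality. The Gaussian examples use, in addition, Gaussian integration by parts.

The integration by parts itself is well known. For $d=1$, with products of traces as test functions, it appears in \cite[Section 2.2]{CGM}. Pastur and Vasilchuk \cite{PV} used Haar invariance to bound variances of resolvent traces. Testing such an identity against a function of the variable under study is Chatterjee's way of obtaining concentration from Stein's method \cite{Ch1,Ch2}. Our contribution is the induction on reduced words, which makes these ideas suffice for the whole theorem.

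Section \ref{def} fixes the notation and Section \ref{words} proves the estimate. Section \ref{free} deduces asymptotic freeness over $\D$ for arbitrary invariant families, and then all six statements of \cite{BG2} listed above. The last two sections are complements. Section \ref{versus} recovers Theorem 3.3 of \cite{BG2}, on which the original proof rests and which ours does not use. Section \ref{entropy} applies the estimate to free entropy. The other results of \cite{BG2} on entropy and Fisher's information are not considered here.

\section{Definitions}\label{def}

\subsection{Freeness over $\D$}
Let $\A$ be a unital $*$-algebra with a tracial state $\vfi$. Let $p_1,\ldots,p_d\in\A$ be mutually orthogonal projections with sum $1$, such that $\rho_k:=\vfi(p_k)>0$. Their span is denoted by $\D$ and is normed by the largest modulus of the coefficients. The conditional expectation onto $\D$ is
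$$\ED(x)=\sum_{k=1}^d\rho_k^{-1}\vfi(p_kx)\,p_k .$$
It is a $\D$-bimodule map and $\vfi\circ\ED=\vfi$. We write $x^\circ=x-\ED(x)$.

Subalgebras $\A_s\supset\D$ are \emph{free with amalgamation over $\D$}, or \emph{$\D$-free}, if $\ED(x_1^\circ\cdots x_m^\circ)=0$ whenever $x_j\in\A_{s_j}$ and $s_j\neq s_{j+1}$ for all $j$. Families of elements are $\D$-free if the $*$-algebras that they generate together with $\D$ are. Ordinary freeness, the case $d=1$, is called \emph{$\vfi$-freeness}. \emph{Monomials} and \emph{polynomials} in a family are formed from its elements, their adjoints and elements of $\D$. The \emph{$\D$-distribution} of the family assigns to each polynomial its conditional expectation.

A self-adjoint element $y$ is \emph{$\D$-semicircular with covariance $\vfi$} if, for every monomial $M$ in $y$,
\begin{equation}\label{semi}
\ED(yM)=\sum_{M=M'yM''}\vfi(M')\ED(M''),
\end{equation}
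where the sum runs over the occurrences of $y$ in $M$. This recursion determines the $\D$-distribution of $y$. It agrees with the definition in \cite{BG2}, which asks that the only nonzero $\D$-valued cumulant be $c_2(yb\otimes y)=\vfi(b)$, $b\in\D$. Indeed, \eqref{semi} is then the moment-cumulant formula of \cite{Sp}, with the pairings sorted by the partner of the first $y$. If $y,y'$ are two $\D$-free such elements, $(y+iy')/\sqrt2$ is called \emph{$\D$-circular with covariance $\vfi$}.

\subsection{Matrices}
Partition $\{1,\ldots,n\}$ into intervals $I_1,\ldots,I_d$ of lengths $q_1,\ldots,q_d$. The $n\times n$ matrices, with $\tr=\frac1n\Tr$ and the corresponding diagonal projections, are an example of the above, and we keep the letters $p_k$, $\D$, $\ED$. Fix $\kappa$ such that $q_k\geq n/\kappa$ for all $k$; note that $d\leq\kappa$. Let $G$ be the group of block diagonal unitary matrices. Every $U\in G$ commutes with $\D$ and satisfies
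\begin{equation}\label{inv}
\ED(UMU^*)=\ED(M).
\end{equation}
The matrix units $e_{ab}$ satisfy $e_{ba}Me_{ab}=M_{aa}e_{bb}$. Hence, if $w_{ab}=1/q_k$ when $a,b$ lie in the same interval $I_k$, and $w_{ab}=0$ otherwise,
\begin{equation}\label{units}
\sum_{a,b}w_{ab}\,e_{ba}Me_{ab}=\ED(M).
\end{equation}

We denote the operator norm by $\|M\|$, and set $|M|_r=(\tr (M^*M)^{r/2})^{1/r}$ for $r\geq1$. These norms increase with $r$, and multiplication by a contraction does not increase them. We have $|\tr M|\leq|M|_1$, $\|\ED(M)\|\leq\kappa|M|_1$, and H\"older's inequality $|M_1\cdots M_j|_r\leq\prod_i|M_i|_{jr}$.

\subsection{Convergence}
When $n\to\infty$, we assume as in \cite{BG2} that $q_k/n\to\rho_k>0$, so that $\kappa$ can be chosen independent of $n$. The symbol $\E$ denotes the probabilistic expectation. A family $\X(n)$ of random matrices has \emph{bounded moments} if $\sup_n\E|X(n)|_r^r<\infty$ for each of its members $X(n)$ and each $r$. By H\"older's inequality, $|P(\X(n))|_r$ is then bounded in every $L^t$, $t<\infty$, for all polynomials $P$ and all $r$.

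Such a family \emph{converges} if $\ED(P(\X(n)))$ tends in probability to a constant for every $P$. The convergence then holds in every $L^t$, $t<\infty$. In particular the expectations converge, which is the notion of convergence in $\D$-distribution used in \cite{BG2}. The limit is realized by the indeterminates in the algebra of polynomials, endowed with $\ED=\lim\ED$ and $\vfi=\lim\tr$.

\section{Reduced words in block unitary matrices}\label{words}

Let $(U_s)$ be independent Haar distributed elements of $G$. A \emph{word of length $m\geq1$} is a product
$$W=B_0u_1B_1u_2\cdots u_mB_m,$$
where the coefficients $B_j$ are constant matrices and each letter $u_j$ is one of the symbols $U_s,U_s^*$. It is \emph{reduced} if $\ED(B_j)=0$ whenever $B_j$ stands between $U_s$ and $U_s^*$, in either order, for some $s$. Nothing is required of the other coefficients. For example, if $s_j\neq s_{j+1}$ for all $j$, then
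\begin{equation}\label{rot}
(U_{s_1}A_1^\circ U_{s_1}^*)\cdots(U_{s_m}A_m^\circ U_{s_m}^*)
\end{equation}
is a reduced word of length $2m$.

\begin{Th}\label{key}
Let $W$ be a reduced word of length $m$, with $|B_j|_{2m+2}\leq1$ for all $j$. Then, for every integer $\nu\geq1$,
$$\big(\E\|\ED(W)\|^{2\nu}\big)^{1/2\nu}\leq C_m\frac{\sqrt\nu}{n},$$
where $C_0=0$ and $C_m=\kappa^2\big((m-1)C_{m-1}+\sqrt{2\kappa m}\big)$.
\end{Th}

By homogeneity, the same bound holds for arbitrary coefficients with the extra factor $\prod_j|B_j|_{2m+2}$.
\medskip

\begin{pr}
We argue by induction on $m$. Since $U_s^*$ is also Haar distributed, we may assume that $u_1=U_s=:U$. Write $W=B_0T$ and $f=\tr W$.

{\it Step I. Cutting the word.} For $H$ block diagonal and anti-Hermitian, let $\delta_H$ be the derivative at $t=0$ under the substitution $U\mapsto e^{tH}U$. Extend $H\mapsto\delta_H$ complex-linearly to all block diagonal $H$. Then $\delta_H$ obeys the Leibniz rule,
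$$\delta_HU=HU,\qquad\delta_HU^*=-U^*H,$$
and the invariance of Haar measure gives $\E\,\delta_HF=0$ for every smooth function $F$ of the unitaries.

Let $J$ be the set of indices $j$ such that $u_j$ is $U$ or $U^*$. For $j\in J$, factor $T=P_jQ_j$ by cutting just before $u_j$ if $u_j=U$, and just after $u_j$ if $u_j=U^*$. Set $\eps_j=1$ in the first case and $\eps_j=-1$ in the second. Thus $P_1=1$, $\eps_1=1$ and
\begin{equation}\label{der}
\delta_HT=\sum_{j\in J}\eps_jP_jHQ_j.
\end{equation}
Let $j\in J\setminus\{1\}$. If $u_j=U$, then $P_j$ is a reduced word of length $j-1$. If $u_j=U^*$, then \eqref{inv} gives $\ED(P_j)=\ED(B_1u_2\cdots u_{j-1}B_{j-1})$. This is $\ED(B_1)=0$ when $j=2$, and the conditional expectation of a reduced word of length $j-2$ otherwise. In all cases, by the induction hypothesis,
\begin{equation}\label{short}
\big(\E\|\ED(P_j)\|^{2\nu}\big)^{1/2\nu}\leq\alpha:=C_{m-1}\sqrt\nu/n .
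\end{equation}

{\it Step II. Integration by parts.} In the following sums, $a$ and $b$ lie in a common interval $I_k$. Put $\delta_{ab}=\delta_{e_{ab}}$ and $g_{ab}=\tr(B_0e_{ba}T)$. By \eqref{der} and \eqref{units},
$$\sum_{a,b}w_{ab}\,\delta_{ab}g_{ab}=f+\sum_{j\in J\setminus\{1\}}\eps_j\tr\big(B_0\ED(P_j)Q_j\big).$$
Take $F=f^{\nu-1}\bar f^{\nu}$. Summing the identities $\E\,\delta_{ab}(g_{ab}F)=0$ with the weights $w_{ab}$, we get
\begin{equation}\label{ibp}
\E|f|^{2\nu}=-\sum_{j\in J\setminus\{1\}}\eps_j\,\E\big[\tr\big(B_0\ED(P_j)Q_j\big)F\big]-\E\sum_{a,b}w_{ab}\,g_{ab}\,\delta_{ab}F .
\end{equation}

{\it Step III. Bounding the two sums.} By H\"older's inequality, $|N|_2\leq1$ for any product $N$ of unitaries and of at most $m+1$ factors $B_i$ or $B_i^*$. In particular
$$|\tr(B_0\ED(P_j)Q_j)|\leq\|\ED(P_j)\|.$$
For such an $N$, the array $(N_{ab}/n)$ has Euclidean norm at most $n^{-1/2}$. The array $(g_{ab})$ is of this form, with $N=TB_0$. Since $f=\tr W$ and $\bar f=\tr W^*$, each of the arrays $(\delta_{ab}f)$ and $(\delta_{ab}\bar f)$ is a signed sum of at most $m$ transposes of such arrays. The Cauchy--Schwarz inequality and the bound $w_{ab}\leq\kappa/n$ therefore give
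$$\Big|\sum_{a,b}w_{ab}\,g_{ab}\,\delta_{ab}F\Big|\leq\beta\,|f|^{2\nu-2},\qquad\beta:=\frac{2\nu\kappa m}{n^2}.$$
Let $x=(\E|f|^{2\nu})^{1/2\nu}$. By \eqref{ibp}, \eqref{short} and H\"older's inequality,
$$x^{2\nu}\leq(m-1)\alpha\,x^{2\nu-1}+\beta\,x^{2\nu-2},$$
whence $x\leq(m-1)\alpha+\sqrt\beta$. The same bound holds for each of the reduced words $p_kW$. As $\|\ED(W)\|\leq\kappa\sum_k|\tr(p_kW)|$ and $d\leq\kappa$, the theorem follows.
\end{pr}

\begin{cor}\label{tail}
Under the same hypotheses, for all $t>0$,
$$\PP\big(\|\ED(W)\|\geq t\big)\leq\exp\Big(2-\frac{2n^2t^2}{e^2C_m^2}\Big).$$
\end{cor}

\begin{pr}
Let $\nu$ be the integer part of $(nt/eC_m)^2$. By Markov's inequality, the probability is at most $e^{-2\nu}$.
\end{pr}

\subsubsection*{Remarks on Theorem \ref{key}}
(1) The block structure enters the integration by parts only through \eqref{units}, which is where the amalgamation comes from. (2) The order $1/n$ cannot be improved, since $\E|\tr U|^2=n^{-2}$ when $d=1$.

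\section{Asymptotic freeness over $\D$}\label{free}

\subsection{Invariant families}
A family of random matrices is \emph{invariant} if its law is unchanged when all its members are conjugated by the same element of $G$. For one $q_k\times q_l$ matrix with $k\neq l$, this means invariance under unitary multiplication on the left and on the right.

\begin{Th}\label{main}
Let $\X_s(n)$, $s\in S$, be independent families of random matrices with bounded moments. Assume that all of them, except possibly one, are invariant.
\begin{itemize}
\item[(i)] Let $s_1,\ldots,s_m\in S$ satisfy $s_j\neq s_{j+1}$, and let $X_j$ be a fixed polynomial in $\X_{s_j}(n)$. Then $\ED(X_1^\circ\cdots X_m^\circ)=O(1/n)$ in every $L^t$, $t<\infty$.
\item[(ii)] If each $\X_s(n)$ converges, then so does their union, and the limit families are free with amalgamation over $\D$.
\end{itemize}
\end{Th}

Part (i) assumes no convergence, of singular values or otherwise.
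\medskip

\begin{pr}
(i) We may assume $m\geq2$. Conjugate each invariant family $\X_s(n)$ by a Haar element $U_s$ of $G$, the $U_s$ being independent of each other and of the families. This preserves the joint law, and by \eqref{inv} it replaces $X_j^\circ$ by $U_{s_j}X_j^\circ U_{s_j}^*$. Conditionally on the families, the product becomes a reduced word as in \eqref{rot}, of length at most $2m$; the factors $X_j^\circ$ from the exceptional family stay as coefficients. Apply Theorem \ref{key} and integrate, using the boundedness of the moments.

(ii) We show by induction on $m$ that $\ED(X_1\cdots X_m)$ converges in probability to a constant whenever each $X_j$ is a polynomial in one family. For $m=1$ this is the hypothesis. If two neighbouring factors come from the same family, merge them. Otherwise, let $b_j=\lim\ED(X_j)\in\D$. By (i) and H\"older's inequality,
\begin{equation}\label{lim}
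\ED\big((X_1-b_1)\cdots(X_m-b_m)\big)\longrightarrow0\quad\text{in probability}.
\end{equation}
Expand the product and absorb each $b_j$ into a neighbouring factor. Every term other than $X_1\cdots X_m$ has fewer than $m$ factors, so the induction hypothesis applies to it. Hence $\ED(X_1\cdots X_m)$ converges. In the limit, \eqref{lim} is the definition of $\D$-freeness.
\end{pr}

\subsection{Gaussian and uniform unitary matrices}
It remains to check that the classical ensembles converge one at a time. A \emph{GUE matrix} is a centered Hermitian Gaussian matrix $Y$ with $\E\,Y_{ab}Y_{a'b'}=1/n$ if $(a',b')=(b,a)$, and $0$ otherwise. A \emph{Ginibre matrix} has independent centered entries whose real and imaginary parts are independent Gaussians of variance $1/2n$. It can be written $(Y+iY')/\sqrt2$ with $Y,Y'$ independent GUE matrices. A \emph{uniform unitary matrix of the $k$-th block} is a matrix distributed as $p_kU$, with $U$ Haar distributed in $G$.

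The next lemma is the usual Gaussian recursion, written with coefficients in $\D$.

\begin{lem}\label{gue}
A GUE matrix has bounded moments and converges to a $\D$-semicircular element with covariance $\vfi$.
\end{lem}

\begin{pr}
Let $\partial_{ba}$ be the derivation with $\partial_{ba}Y=e_{ba}$. Gaussian integration by parts reads $\E[Y_{ab}F]=n^{-1}\E[\partial_{ba}F]$, for $F$ a polynomial in the entries. For a monomial $M$ in $Y$, it gives
\begin{equation}\label{gibp}
\E[hF]=\frac1{n^2}\,\E\sum_{a,b=1}^nM_{ba}\,\partial_{ba}F,\qquad h:=\tr(YM)-\sum_{M=M'YM''}\tr M'\,\tr M''.
\end{equation}
With $F=1$ and $M=Y^{2r-1}$, this and H\"older's inequality yield $\E\tr Y^{2r}\leq(2r-1)\,\E\tr Y^{2r-2}$. So the moments are bounded.

Now take $F=\bar h$, which is a polynomial in traces of monomials. For every monomial $N$,
$$\sum_{a,b}M_{ba}\,\partial_{ba}\tr N=\sum_{N=N'YN''}\tr(MN''N').$$
Hence the last expectation in \eqref{gibp} is bounded, and $\E|h|^2=O(n^{-2})$. The trace of any monomial of positive degree has the form $\tr(YM)$. By induction on the degree, all traces of monomials therefore converge in probability to constants, and the limit $y$ satisfies $\vfi(yM)=\sum\vfi(M')\vfi(M'')$. Replacing $M$ by $Mp_k$ and dividing by $\rho_k$ gives \eqref{semi}.
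\end{pr}

The following theorem contains Theorem 4.1, Corollaries 4.2 and 4.3 and Proposition 4.4 of \cite{BG2}.

\begin{Th}\label{BG}
Let $(B_j(n))_j$ be a family of constant matrices which converges in $\D$-distribution. Let $(X_s(n))_s$ be independent random matrices such that each sequence $X_s(n)$ is of one of the following kinds:
\begin{itemize}
\item[(a)] a GUE matrix;
\item[(b)] a Ginibre matrix $Z$, or a rectangular block $p_kZp_l$ of one;
\item[(c)] a uniform unitary matrix of the $k$-th block.
\end{itemize}
Then the family $(B_j(n))_j$ and the singletons $\{X_s(n)\}$ converge jointly, in expectation and in every $L^t$ with $t<\infty$, to families which are free with amalgamation over $\D$. The limit of a GUE matrix is $\D$-semicircular and the limit of a Ginibre matrix is $\D$-circular, both with covariance $\vfi$.
\end{Th}

\begin{pr}
The constant family has bounded moments, because $\tr(B_j^*B_j)^r$ converges for all $j,r$. The random matrices are invariant and have bounded moments. By Theorem \ref{main}, it is enough to show that each of them converges. Case (a) is Lemma \ref{gue}. Case (b) follows from the lemma and Theorem \ref{main} applied to the pair $Y,Y'$. In case (c), a polynomial in $p_kU$ is a linear combination of elements of $\D$ and of the reduced words $p_kU^j$, $j\in\mathbb Z\setminus\{0\}$. The conditional expectations of these words tend to $0$ by Theorem \ref{key}.
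\end{pr}

We turn to the uniform statements. Let $V(s,k)$, for $s\in\mathbb N$ and $1\leq k\leq d$, be independent, with $V(s,k)$ a uniform unitary matrix of the $k$-th block. Let $g$ be an element of the free group on the pairs $(s,k)$, written in reduced form, and let $|g|$ be its length. Define $V^g$ by substituting $V(s,k)$ for each generator and $V(s,k)^*$ for its inverse.

\begin{cor}\label{unif}
Fix $g_0,\ldots,g_N\neq e$ and $R>0$. There are constants $C,c>0$, independent of $n$, with the following property. For all constant matrices $B_1,\ldots,B_N$ such that $\|B_j\|\leq R$ and $\ED(B_j)=0$, the matrix $W=V^{g_0}B_1V^{g_1}\cdots B_NV^{g_N}$ satisfies
$$\E\|\ED(W)\|\leq\frac Cn,\qquad\PP\big(\|\ED(W)\|\geq t\big)\leq e^{2-cn^2t^2}\quad(t>0).$$
\end{cor}

\begin{pr}
Realize $V(s,k)$ as $p_kU_{s,k}$, with independent Haar elements $U_{s,k}$ of $G$. Then $V^g=\pi_gU^g$ for a projection $\pi_g\in\D$, possibly zero. Since $\ED(B_j\pi_{g_j})=0$, the matrix $W$ is a reduced word of length $\sum_j|g_j|$. Apply Theorem \ref{key} and Corollary \ref{tail}.
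\end{pr}

\subsubsection*{Comparison with Corollary 4.6 and Proposition 4.7 of \cite{BG2}}
These results state that $\sup_B|\E\tr W|\to0$ and that $\ED(W)\to0$ in probability. Corollary \ref{unif} gives both, with rates. This completes the proof of the asymptotic freeness results of \cite{BG2}.

\section{From $\vfi$-freeness to freeness over $\D$}\label{versus}

The next proposition contains Theorem 3.3 and Proposition 3.4 of \cite{BG2}. Its first assertion and the proof given for it are essentially Lemma 3.1 of \cite{BDJ}; we include them for completeness.

\begin{propo}
Let $\B\supset\D$ and $\CC_i$, $i\in I$, be $\vfi$-free unital subalgebras of $\A$. Then $\B$ and the algebras $\Alg(\CC_i\cup\D)$ are $\D$-free. Moreover, a standard semicircular element which is $\vfi$-free from $\D$ is $\D$-semicircular with covariance $\vfi$.
\end{propo}

\begin{pr}
Consider a product $b_0c_1b_1\cdots c_mb_m$ with $m\geq1$, $b_j\in\B$ and $c_j\in\CC_{i_j}\cap\ker\vfi$. Call it reduced if $\vfi(b_j)=0$ whenever $i_j=i_{j+1}$. Splitting the other $b_j$'s into their scalar and $\vfi$-centered parts shows, by $\vfi$-freeness, that $\vfi$ vanishes on reduced products. So does $\ED$, because $p_k$ can be absorbed into $b_0$.

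By splitting off scalar parts and induction on the length, $\Alg(\CC_i\cup\D)$ is spanned by $\D$ and by the reduced products with letters in $\CC_i$ and coefficients in $\D$. The latter therefore span its intersection with $\ker\ED$. An alternating product of at least two factors, taken among these and the elements of $\B\cap\ker\ED$, is again reduced, since $\D(\B\cap\ker\ED)\D\subset\ker\vfi$. This proves $\D$-freeness.

For the second assertion, choose block sizes with $q_k/n\to\rho_k$, and let $y$ be the limit in Lemma \ref{gue}. By \eqref{semi}, its odd moments vanish and its even moments obey the Catalan recursion, so $y$ is standard semicircular. By Theorem \ref{main} with one block, applied to $\{Y\}$ and $\{p_1,\ldots,p_d\}$, it is $\vfi$-free from $\D$. These two properties determine all mixed moments of $y$ and $\D$, hence the $\D$-distribution of $y$.
\end{pr}

\section{Additivity of the free entropy}\label{entropy}

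Suppose that $(\A,\vfi)$ is a tracial $W^*$-probability space, and let $a_i\in p_{k(i)}\A p_{l(i)}$ for $1\leq i\leq N$. We recall the entropy of \cite[Section 5]{BG2}. Take $q_k=\lfloor\rho_kn\rfloor$. These sizes add up to $n+O(1)$, and we apply Section \ref{words} in that dimension. Let $\Gamma_R(a_1,\ldots,a_N;n,r,\eps)$ be the set of tuples $A$ of matrices $A_i=p_{k(i)}A_ip_{l(i)}$ of norm at most $R$ such that $\|\ED(w(A))-\ED(w(a))\|\leq\eps$ for all products $w$ of at most $r$ variables and adjoints. With $\Lambda$ the Lebesgue measure,
$$\chi^\D(a_1,\ldots,a_N)=\sup_R\,\inf_{r,\eps}\,\limsup_{n\to\infty}\Big[\frac{\log\Lambda(\Gamma_R)}{n^2}+\sum_{i=1}^N\big(\rho_{k(i)}\rho_{l(i)}\log n+\gamma_i\big)\Big].$$
Here $\gamma_i=\rho_k^2\log\rho_k$ if $k(i)=l(i)=k$, and $\gamma_i=0$ otherwise. For $r\geq2$ and $\eps\leq1$, the set $\Gamma_R$ lies in a Euclidean ball of radius $O(\sqrt n)$. The bracket is then bounded above, uniformly in $n$ and $R$.

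Corollary 5.15 of \cite{BG2} is the case of the following result in which all $a_i$ lie in the same off-diagonal block. Averaging microstates over independent rotations is the orbital point of view of Hiai, Miyamoto and Ueda \cite{HMU}.

\begin{propo}
If $\chi^\D(a_1,\ldots,a_N)=\sum_i\chi^\D(a_i)>-\infty$, then $a_1,\ldots,a_N$ are free with amalgamation over $\D$.
\end{propo}

\begin{pr}
Suppose that they are not. Then there are indices $i_1,\ldots,i_m$ with $i_j\neq i_{j+1}$, and polynomials $P_j$, such that the product
$$Z(a)=P_1(a_{i_1})^\circ\cdots P_m(a_{i_m})^\circ$$
satisfies $\|\ED(Z(a))\|=2\eta>0$. Define $Z(A)$ in the same way for matrices, and put
$$\Gamma=\Gamma_R(a_1,\ldots,a_N;n,r,\eps)\ \subset\ \Pi=\prod_i\Gamma_R(a_i;n,r,\eps).$$
Each variable lives in one block, so a monomial of positive degree is a scalar multiple of a product $w$ without coefficients. Hence, for $r$ large and $\eps$ small, we have $\|\ED(Z(A))\|\geq\eta$ on $\Gamma$ and $|P_j(A_{i_j})^\circ|_{4m+2}\leq K$ on $\Pi$. Neither $K$ nor the thresholds for $r,\eps$ depend on $n$ or $R$.

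For $A\in\Pi$, let $A^U=(U_iA_iU_i^*)_i$. The matrix $Z(A^U)$ is of the form \eqref{rot}. By Corollary \ref{tail}, $\PP(A^U\in\Gamma)\leq e^{2-cn^2}$ for large $n$, with $c>0$ independent of $A,R,r,\eps$. Since $A\mapsto A^U$ preserves $\Lambda$ and $\Pi$,
$$\Lambda(\Gamma)=\int_\Pi\PP(A^U\in\Gamma)\,d\Lambda(A)\leq e^{2-cn^2}\Lambda(\Pi).$$
Take logarithms, let $n\to\infty$, then $r\to\infty$ and $\eps\to0$, and take the supremum over $R$. This gives $\chi^\D(a_1,\ldots,a_N)\leq\sum_i\chi^\D(a_i)-c$. The sum is finite, so this contradicts the hypothesis.
\end{pr}

\end{document}
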